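\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A septic surface with 56 cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a surface of degree seven in complex projective
$3$-space whose singular locus consists of $56$ ordinary cusps. The previous
record was $52$, and the known upper bound is $62$. From a plane octic with
$14$ cusps and dihedral symmetry we obtain a two-parameter family of septics
with $42$ cusps. A member of this family acquires $14$ more cusps when a
certain polynomial in one variable has two double roots. We find such a
polynomial over $\mathbb F_{23}$ and lift it to a number field. All the
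computations can be checked by hand.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

It is an old problem to decide how many singular points of a given type can lie
on a surface of degree $d$ in $\mathbb P^3$. We consider ordinary cusps, that
is, singularities of type $\mathsf A_2$, with local equation
$t_1^2+t_2^2+t_3^3=0$. Let $\mu_{\mathsf A_2}(d)$ be their maximum number on a
complex surface of degree $d$. One has $\mu_{\mathsf A_2}(3)=3$ and
$\mu_{\mathsf A_2}(4)=8$, while $\mu_{\mathsf A_2}(6)$ is $36$ or $37$, see
\cite[Table~1]{Labs_dessins}.

In degree seven the gap is wider. Miyaoka's inequality \cite{Miyaoka} allows at
most $63$ cusps, and Varchenko's spectral bound \cite{Varchenko} lowers this to
$62$. Labs \cite{Labs_dessins} obtained a septic with $52$ cusps by combining
Chmutov's construction \cite{Chmutov} with Belyi polynomials. Some of his lower
bounds have since been improved, by Escudero in degrees divisible by three
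\cite{Escudero_explicit,Escudero_bounds} and by Bonnaf\'e in degree twelve
\cite{Bonnafe}. As far as we know, $52$ has remained the record for septics.

The number $52$ is also where a parameter count stops. Septic surfaces depend
on $119-15=104$ moduli, and each cusp costs two of them. Thus more than $52$
cusps cannot impose independent conditions.

In this paper we construct a septic with $56$ cusps and no other singular
points. This gives
\[
        56\le\mu_{\mathsf A_2}(7)\le 62 .
\]
We do not determine the exact value of $\mu_{\mathsf A_2}(7)$.

The surface belongs to the family with affine equation
\begin{equation}
\label{eq:family}
        7\bigl(w^3+x^2y^2+mxy+n\bigr)^2+g(x,y)=0,
\end{equation}
where $m,n$ are parameters and
\begin{equation}
\label{eq:octic}
        g=81-378xy+567x^2y^2-210x^3y^3-7x^4y^4+36(x^7+y^7).
\end{equation}
The two terms of degree eight in \eqref{eq:family} cancel, so the equation has
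degree seven. The cusps have two sources. The plane octic $\{g=0\}$ has $14$
cusps, and the surface has three cusps above each of them. In addition, a node
of the plane section $\{w=0\}$ gives a cusp of the surface. We choose $m$ and
$n$ so that this section has $14$ nodes, and obtain $3\cdot14+14=56$.

Two parameters suffice for $14$ nodes because the family is invariant under the
dihedral group of order $14$. The nodes come in orbits of seven, and each orbit
corresponds to a double root of a polynomial in one variable. We show that two
double roots occur for $(m,n)=(-4,-9)$ over $\mathbb F_{23}$, and that this
solution lifts to characteristic zero.

The general techniques are known. Substituting $w^3$ for a coordinate, so that
nodes of a plane section become cusps, is a variant of an idea of B.~Segre,
worked out in the appendix of \cite{Labs_dessins}. Labs used dihedral symmetry
and experiments over prime fields to find a septic with $99$ nodes
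\cite{Labs_septic}, and Borisov and Rito used Hensel lifting to obtain a quintic
with $18$ cusps \cite{BorisovRito}. The octic \eqref{eq:octic} is related to a
classical modular identity, which we recall in Section~\ref{sec:octic}. Our
contribution is the family \eqref{eq:family} and the proof that it has a member
with $56$ cusps.

In Section~\ref{sec:dihedral} we describe the singular points of a class of
plane curves with dihedral symmetry, and in Section~\ref{sec:octic} we apply
this to the octic. Section~\ref{sec:family} turns the problem of finding $56$
cusps in the family \eqref{eq:family} into a problem about one polynomial.
That problem is solved in Section~\ref{sec:lifting}.

\section{Plane curves with dihedral symmetry}
\label{sec:dihedral}

The dihedral group of order $14$ acts on $\mathbb C^2$ by
\[
        (x,y)\longmapsto(y,x),
        \qquad
        (x,y)\longmapsto(\zeta x,\zeta^{-1}y),\quad \zeta^7=1 .
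\]
The polynomials $xy$ and $x^7+y^7$ are invariant. Both curves that we need have
an equation of the form
\begin{equation}
\label{eq:dihedral}
        G(x,y)=e(xy)+36(x^7+y^7),
\end{equation}
where $e$ is a polynomial in one variable. Their singularities can be read from
the restriction to the diagonal,
\[
        Q(r):=G(r,r)=e(r^2)+72r^7 .
\]

\begin{lemma}
\label{lem:dihedral}
Assume that $Q(0)\ne0$. The singular points of the affine curve $\{G=0\}$ are
the points
\[
        (\zeta r_0,\zeta^{-1}r_0),
\]
where $\zeta^7=1$ and $r_0$ is a multiple root of $Q$. Different pairs
$(\zeta,r_0)$ give different points. If $r_0$ has multiplicity $k$, then at each
of the seven corresponding points there are local analytic coordinates
$t_1,t_2$ in which $G=t_1^2+t_2^k$.
\end{lemma}

\begin{proof}
We have
\[
        x\frac{\partial G}{\partial x}-y\frac{\partial G}{\partial y}
        =252\,(x^7-y^7),
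\]
so a singular point satisfies $x^7=y^7$. It is not the origin, because
$G(0,0)\ne0$. Since every seventh root of unity is the square of a seventh root
of unity, the point has the form $(\zeta r_0,\zeta^{-1}r_0)$ with $\zeta^7=1$
and $r_0\ne0$. The values $r_0^2=xy$ and $r_0^7=x^7$ determine $r_0$, and then
$\zeta$ is determined too.

By symmetry it is enough to study $G$ near $(r_0,r_0)$. There we use the local
coordinates $(r,t)$, close to $(r_0,1)$, defined by $x=rt$ and $y=r/t$. They
give
\[
        G=e(r^2)+36r^7(t^7+t^{-7})
         =Q(r)+\frac{36r^7}{t^7}\,(t^7-1)^2 .
\]
The last summand is the square of a holomorphic function $t_1$, and
$(t_1,r-r_0)$ is a local coordinate system. Thus $G=t_1^2+Q(r)$. The point is a
singular point of the curve if and only if $r_0$ is a multiple root of $Q$. If
its multiplicity is $k$, we take for $t_2$ a local $k$-th root of $Q(r)$.
\end{proof}

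\section{An octic with 14 cusps}
\label{sec:octic}

By Lemma~\ref{lem:dihedral}, a curve \eqref{eq:dihedral} which misses the origin
has $14$ cusps when $Q$ has two triple roots. For an octic we therefore need a
polynomial of degree eight with two triple roots, in which $r^7$ is the only odd
power of $r$. Put
\[
        u=3+3r-r^2,\qquad q=3-9r+7r^2,\qquad P=u^3q .
\]
From
\[
        u^3=27+81r+54r^2-27r^3-18r^4+9r^5-r^6
\]
we get
\[
        P=81-378r^2+567r^4-210r^6+72r^7-7r^8 .
\]
Hence $P(r)=E(r^2)+72r^7$, where
\[
        E(s)=81-378s+567s^2-210s^3-7s^4 .
\]
The polynomial \eqref{eq:octic} is $g=E(xy)+36(x^7+y^7)$, so that
$g(r,r)=P(r)$.

\begin{proposition}
\label{prop:octic}
The affine curve $\{g=0\}$ has exactly $14$ singular points. They are the points
$(\zeta r_0,\zeta^{-1}r_0)$ with $\zeta^7=1$ and $u(r_0)=0$. At each of them
$g=t_1^2+t_2^3$ in suitable local coordinates.
\end{proposition}

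\begin{proof}
The discriminants of $u$ and $q$ are $21$ and $-3$. These two polynomials have
no common root, since $7u+q=12(r+2)$ and $u(-2)=-7$. Therefore the multiple
roots of $P$ are the two roots of $u$, and both are triple. As $P(0)=81$,
Lemma~\ref{lem:dihedral} applies.
\end{proof}

The factorization of $P$ refines a classical identity. For a suitable coordinate
$\tau$ on the modular curve $X_0(7)$, the $j$-invariant satisfies
\[
 j=\frac{(\tau^2+13\tau+49)(\tau^2+5\tau+1)^3}{\tau}
  =1728+\frac{(\tau^4+14\tau^3+63\tau^2+70\tau-7)^2}{\tau},
\]
a formula which goes back to Klein, see \cite{Elkies}. For $\tau=-3/r^2$ it
becomes $P(r)P(-r)=E(r^2)^2-72^2r^{14}$. We will not need this interpretation.

\section{A two-parameter family of septics}
\label{sec:family}

For $m,n\in\mathbb C$ let
\[
        K(s)=s^2+ms+n .
\]
The polynomial $E+7K^2$ has degree at most three. Writing it as
$c_3s^3+c_2s^2+c_1s+c_0$, we have
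\begin{equation}
\label{eq:coefficients}
\begin{aligned}
        c_3&=14m-210, &\qquad c_2&=7m^2+14n+567,\\
        c_1&=14mn-378, &\qquad c_0&=7n^2+81 .
\end{aligned}
\end{equation}
Let $S_{m,n}\subset\mathbb P^3$ be the septic defined by the form
\begin{equation}
\label{eq:septic}
\begin{aligned}
 F={}&7zw^6+14\,(x^2y^2+mxyz^2+nz^4)\,w^3+36(x^7+y^7)\\
     &+c_3x^3y^3z+c_2x^2y^2z^3+c_1xyz^5+c_0z^7 .
\end{aligned}
\end{equation}
In the chart $z=1$ this is the surface \eqref{eq:family}. Setting
$h=g+7K(xy)^2$, we can write its equation there in two ways:
\begin{align}
        F&=g(x,y)+7\bigl(w^3+K(xy)\bigr)^2, \label{eq:first}\\
        F&=h(x,y)+7w^3\bigl(w^3+2K(xy)\bigr). \label{eq:second}
\end{align}
The curve $\{h=0\}$ is the section by the plane $\{w=0\}$. It is again of the
form \eqref{eq:dihedral}, and the restriction of $h$ to the diagonal is
\begin{equation}
\label{eq:R}
\begin{aligned}
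        R_{m,n}(r)&=P(r)+7K(r^2)^2\\
                  &=72r^7+c_3r^6+c_2r^4+c_1r^2+c_0 .
\end{aligned}
\end{equation}

\begin{proposition}
\label{prop:criterion}
Suppose that the polynomial $R=R_{m,n}$ has the following properties:
\begin{enumerate}
\item[(a)] $R(0)\ne0$;
\item[(b)] $R$ has exactly two multiple roots $r_1,r_2$, and both are double;
\item[(c)] $u(r_1)\ne0$ and $u(r_2)\ne0$.
\end{enumerate}
Then the singular locus of $S_{m,n}$ consists of exactly $56$ ordinary cusps.
\end{proposition}

\begin{proof}
We begin with the plane $\{z=0\}$. On it we have
\[
\begin{gathered}
 F_x=28xy^2w^3+252x^6,\qquad
 F_y=28x^2yw^3+252y^6,\\
 F_w=42x^2y^2w^2 .
\end{gathered}
\]
If these derivatives vanish, then $xyw=0$, and consequently $x=y=0$. But $F_z=7$
at $(0,0,0,1)$. So all singular points lie in the chart $z=1$.

By Proposition~\ref{prop:octic}, the affine curve $\{g=0\}$ has $14$ cusps and
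no other singular points. By (a), (b) and Lemma~\ref{lem:dihedral}, the affine
curve $\{h=0\}$ has $14$ nodes and no other singular points. Condition (c) shows
that these two sets of points are disjoint. At a point where $K(xy)=0$, the
functions $g$ and $h=g+7K(xy)^2$ have the same value and the same differential,
so such a point is singular on both curves or on neither. It follows that
\begin{equation}
\label{eq:nonvanishing}
        K(xy)\ne0\quad\text{at all these $28$ points.}
\end{equation}

In the chart $z=1$ we have $F_w=42w^2\bigl(w^3+K(xy)\bigr)$. This leaves two
possibilities for a singular point $(x,y,w)$.

Suppose first that $w^3+K(xy)=0$. By \eqref{eq:first}, the point is a singular
point of the surface if and only if $(x,y)$ is a singular point of $\{g=0\}$.
By \eqref{eq:nonvanishing}, each of the $14$ choices for $(x,y)$ gives three
distinct values of $w$, all non-zero. At each of the resulting points we may
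replace $w$ by the local coordinate $t_3=\sqrt7\,\bigl(w^3+K(xy)\bigr)$, and we
get
\[
        F=t_1^2+t_2^3+t_3^2 .
\]
This case gives $42$ ordinary cusps.

Suppose now that $w=0$ and $K(xy)\ne0$. By \eqref{eq:second}, the point is a
singular point of the surface if and only if $(x,y)$ is a singular point of
$\{h=0\}$. By \eqref{eq:nonvanishing}, all $14$ nodes of that curve occur. Near
each of the resulting points the function $7\bigl(w^3+2K(xy)\bigr)$ is a unit.
Multiplying $w$ by a cube root of this unit gives a local coordinate $t_3$ with
\[
        F=t_1^2+t_2^2+t_3^3 .
\]
This case gives $14$ further ordinary cusps, and there are no other singular
points.
\end{proof}

\section{From $\mathbb F_{23}$ to a number field}
\label{sec:lifting}

It remains to find $m$ and $n$ for which $R_{m,n}$ satisfies the hypotheses of
Proposition~\ref{prop:criterion}. We consider the four equations
\begin{equation}
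\label{eq:system}
        R_{m,n}(r_1)=R_{m,n}(r_2)=R_{m,n}'(r_1)=R_{m,n}'(r_2)=0
\end{equation}
in the four unknowns $m,n,r_1,r_2$. They have integer coefficients. Counting
equations is not enough to produce the required solution, because the system
also has unwanted solutions. There are those with $r_1=r_2$, and those for which
$K(r^2)$ vanishes at a root of $u$. A suitable solution modulo a prime will
prove existence and rule out these degenerations at once.

\subsection{A solution modulo 23}

Take $(m,n)=(-4,-9)$. By \eqref{eq:coefficients} and \eqref{eq:R},
\[
\begin{aligned}
 R_{-4,-9}&=72r^7-266r^6+553r^4+126r^2+648\\
          &\equiv 3r^7+10r^6+r^4+11r^2+4 \pmod{23}.
\end{aligned}
\]
In $\mathbb F_{23}[r]$ we have
\[
        (r-5)^2(r-9)^2=r^4-5r^3+10r^2+5r+1,
\]
and multiplying out shows that
\begin{equation}
\label{eq:factorization}
        R_{-4,-9}=(r-5)^2(r-9)^2\,\bar b(r),
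        \qquad \bar b=3r^3+2r^2+3r+4 .
\end{equation}
Thus $(m,n,r_1,r_2)=(-4,-9,5,9)$ solves \eqref{eq:system} over
$\mathbb F_{23}$. We will use the following values in $\mathbb F_{23}$, all of
which are non-zero:
\begin{equation}
\label{eq:values}
\begin{gathered}
 \operatorname{disc}(\bar b)=-3008=5,\qquad
 \bar b(0)=4,\qquad \bar b(5)=7,\qquad \bar b(9)=11,\\
 u(5)=16,\qquad u(9)=18,\\
 5^2-9^2=13,\qquad K(5^2)=10,\qquad K(9^2)=18 .
\end{gathered}
\end{equation}
In particular, $5$ and $9$ are roots of multiplicity exactly two.

\subsection{Hensel lifting}

Recall Hensel's lemma in several variables. If $k$ polynomials in
$\mathbb Z[X_1,\ldots,X_k]$ have a common zero in $\mathbb F_p^k$ at which their
Jacobian matrix is invertible, then this zero is the reduction of a unique
common zero in $\mathbb Z_p^k$.

\begin{lemma}
\label{lem:lift}
The system \eqref{eq:system} has a unique solution
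$(m,n,r_1,r_2)\in\mathbb Z_{23}^4$ which is congruent to $(-4,-9,5,9)$ modulo
$23$. Its coordinates are algebraic over $\mathbb Q$.
\end{lemma}

\begin{proof}
Write $R=R_{m,n}$. From $R=P+7K(r^2)^2$ we obtain
\[
        \frac{\partial R}{\partial m}=14r^2K(r^2),
        \qquad
        \frac{\partial R}{\partial n}=14K(r^2).
\]
At a solution of \eqref{eq:system} we have $R'(r_1)=R'(r_2)=0$, so the Jacobian
matrix with respect to $(m,n,r_1,r_2)$ is
\[
\begin{pmatrix}
 14r_1^2K(r_1^2)&14K(r_1^2)&0&0\\
 14r_2^2K(r_2^2)&14K(r_2^2)&0&0\\
 \ast&\ast&R''(r_1)&0\\
 \ast&\ast&0&R''(r_2)
\end{pmatrix}.
\]
Its determinant is
\[
        14^2\,(r_1^2-r_2^2)\,K(r_1^2)\,K(r_2^2)\,R''(r_1)\,R''(r_2).
\]
By \eqref{eq:factorization} and \eqref{eq:values}, no factor vanishes at the
point $(-4,-9,5,9)\in\mathbb F_{23}^4$. Hensel's lemma gives the first
assertion.

At the lifted solution the determinant is a $23$-adic unit. Hence this solution
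is an isolated point of the scheme defined by \eqref{eq:system}. That scheme is
defined over $\mathbb Q$, so its isolated points have algebraic coordinates.
\end{proof}

\subsection{The singular locus of the lifted surface}

Let $(m,n,r_1,r_2)$ be the solution of Lemma~\ref{lem:lift}, and let
$L\subset\mathbb Q_{23}$ be the number field generated by its coordinates. We fix
any embedding of $L$ in $\mathbb C$.

\begin{theorem}
For these values of $m$ and $n$, the complex septic surface $S_{m,n}$ defined by
\eqref{eq:septic} has exactly $56$ singular points, and all of them are ordinary
cusps. In particular, $\mu_{\mathsf A_2}(7)\ge56$.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:criterion}. The numbers $r_1$
and $r_2$ are distinct, since they differ modulo $23$. By \eqref{eq:system},
\[
        R_{m,n}=(r-r_1)^2(r-r_2)^2\,b(r)
\]
for a cubic polynomial $b$ with leading coefficient $72$. It is obtained by
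dividing by a monic polynomial, so its coefficients lie in $L\cap\mathbb Z_{23}$.
By \eqref{eq:factorization}, its reduction modulo $23$ is $\bar b$. It now
follows from \eqref{eq:values} that the element
\[
 r_1\,r_2\,b(0)\cdot
 \operatorname{disc}(b)\,b(r_1)\,b(r_2)\cdot
 u(r_1)\,u(r_2)\in L
\]
is a $23$-adic unit. So it is non-zero in $L$, and therefore also in
$\mathbb C$.

The non-vanishing of $r_1r_2\,b(0)$ gives (a). The non-vanishing of
$\operatorname{disc}(b)\,b(r_1)\,b(r_2)$ means that $b$ has three simple roots,
different from $r_1$ and $r_2$, which gives (b). The last two factors give (c).
The theorem follows from Proposition~\ref{prop:criterion}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bonnafe}
C\'edric Bonnaf\'e, \emph{A dodecic surface with 320 cusps}, arXiv:2511.01322.

\bibitem{BorisovRito}
Lev Borisov and Carlos Rito, \emph{Quintic surfaces with 18 cusps},
arXiv:2608.12305.

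\bibitem{Chmutov}
Sergei~V. Chmutov, \emph{Examples of projective surfaces with many
singularities}, J. Algebraic Geom. \textbf{1} (1992), 191--196.

\bibitem{Elkies}
Noam~D. Elkies, \emph{The Klein quartic in number theory}, The Eightfold Way,
Math. Sci. Res. Inst. Publ., vol.~35, Cambridge Univ. Press, Cambridge, 1999,
pp.~51--101.

\bibitem{Escudero_explicit}
Juan Garc\'ia Escudero, \emph{Hypersurfaces with many $A_j$-singularities:
explicit constructions}, J. Comput. Appl. Math. \textbf{259} (2014), 87--94.

\bibitem{Escudero_bounds}
Juan Garc\'ia Escudero, \emph{Some lower bounds for the maximal number of
A-singularities in algebraic surfaces}, arXiv:2510.14539.

\bibitem{Labs_dessins}
Oliver Labs, \emph{Dessins d'enfants and hypersurfaces with many
$A_j$-singularities}, J. London Math. Soc. (2) \textbf{74} (2006), 607--622.

\bibitem{Labs_septic}
Oliver Labs, \emph{A septic with 99 real nodes}, Rend. Sem. Mat. Univ. Padova
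\textbf{116} (2006), 299--313.

\bibitem{Miyaoka}
Yoichi Miyaoka, \emph{The maximal number of quotient singularities on surfaces
with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem{Varchenko}
Alexander~N. Varchenko, \emph{On semicontinuity of the spectrum and an upper
bound for the number of singular points of a projective hypersurface}, Soviet
Math. Dokl. \textbf{27} (1983), 735--739.

\end{thebibliography}

\end{document}
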